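\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{mainteo}{Theorem}
\newtheorem{maincor}[mainteo]{Corollary}
\newtheorem{mainquest}[mainteo]{Question}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\FV}{\operatorname{FV}_{\mathbb Z}}
\newcommand{\fn}[1]{\left\|#1\right\|_{\mathrm{fill}}}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{Id}

\title{On the proportionality of filling volume and entropy for homeomorphisms of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

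\begin{document}

\begin{abstract}
The integral filling volume of a homeomorphism is the rate at which integral simplicial volume grows along the cyclic covers of its mapping torus. For the $n$-torus, Bertolotti and Had\v{z}iosmanovi\'c proved that it is comparable to the logarithm of the spectral radius of the action on homology. We show that for $n=2$ the two quantities are exactly proportional, also after taking the product with any closed oriented manifold. For arbitrary $n$, we show that their ratio varies by at most a factor $2n^5$ as the homeomorphism varies, although it grows at least exponentially with $n$.

As an application, the integral simplicial volume of a Sol torus bundle is asymptotic to a universal multiple of the logarithm of the absolute trace of its monodromy.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{integral simplicial volume} $\|M\|_\Z$ of an oriented closed connected manifold $M$ is the least $\ell^1$-norm of an integral singular cycle representing its fundamental class. Exact values are scarce, and even along natural families of manifolds one usually knows at most the order of growth. One such family consists of the cyclic covers of a mapping torus. If $f\colon M\to M$ is an orientation-preserving homeomorphism with mapping torus $M_f$, then
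\[
\FV(f)=\lim_{k\to\infty}\frac{\|M_{f^k}\|_\Z}{k}
\]
is the \emph{integral filling volume} of Bertolotti and Frigerio \cite{BF1,BF2}.

Let $\rho(f)$ be the spectral radius of the action of $f$ on $H_1(M;\R)$. For $M=T^n$, Bertolotti and Had\v{z}iosmanovi\'c \cite[Theorem 1]{BH} proved that
\begin{equation}\label{eq:BH}
K_n^{-1}\log\rho(f)\le \FV(f)\le K_n\log\rho(f),
\end{equation}
where $K_n$ depends only on $n$. Their lower bound holds with the constant $2/(n(n+1)\log(n+1))$, which tends to zero. Their upper bound passes through $n!$ auxiliary cycles, and its constant is not explicit.

Our first result replaces \eqref{eq:BH} with an equality in dimension two.

\begin{mainteo}\label{thm:exact}
For every oriented closed connected manifold $N$, possibly a point, there is a constant $\kappa(N)>0$ such that every orientation-preserving homeomorphism $f\colon T^2\to T^2$ satisfies
\[
\FV(f\times\id_N)=\kappa(N)\log\rho(f).
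\]
\end{mainteo}

Set $\kappa_n=\kappa(T^{n-2})$, so that $\FV(f)=\kappa_2\log\rho(f)$ on $T^2$. In higher dimensions, $\kappa_n$ governs all homeomorphisms of $T^n$ up to a polynomial factor.

\begin{mainteo}\label{thm:poly}
Let $n\ge2$. Every orientation-preserving homeomorphism $f\colon T^n\to T^n$ satisfies
\[
\frac{\kappa_n}{2n}\log\rho(f)\le\FV(f)\le n^4\kappa_n\log\rho(f).
\]
\end{mainteo}

Since the ratio $\kappa_n$ is attained, both constants are optimal up to a polynomial factor. Such a factor is small compared with $\kappa_n$ itself. Write $\varphi=(1+\sqrt5)/2$.

\begin{mainteo}\label{thm:size}
For every $n\ge2$,
\[
\frac1{\log n}\binom{n-2}{\lfloor n/2\rfloor-1}\le\kappa_n\le\frac{(n+1)!}{6\log\varphi}.
\]
In particular, $\log_2\rho(f)\le\FV(f)\le\log_\varphi\rho(f)$ on $T^2$.
\end{mainteo}

The proofs do not require knowing what an optimal filling looks like. We turn a filling for one monodromy into a chain that moves an integer factor from one side of a parallelogram to the other. We then show that copies of this chain fill every monodromy of $T^2$ with asymptotically no loss.

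Such a chain for the factor $2$, and the idea of pushing a fixed filling forward by linear maps, appear in \cite{BF2} and were developed in \cite{BH}. To avoid multiplicative losses, we group digits as Brauer \cite{Bra} and Yao \cite{Yao} did for addition chains. Theorem~\ref{thm:exact} was suggested by Kochergin's asymptotic formula for computing a pair of monomials \cite{Koc}. The other ingredients are the reduction of quaternary quadratic forms and, for $n\ge3$, an interpolation argument.

\subsection*{Topological entropy}
Let $h(f)=\sum_{|\lambda|>1}\log|\lambda|$, where $\lambda$ runs over the eigenvalues of $f$ on $H_1(T^n;\R)$. This is the topological entropy of the linear map homotopic to $f$.

\begin{maincor}
On $T^2$ we have $\FV(f)=\kappa_2h(f)$. On $T^n$ we have $n^{-2}\kappa_nh(f)\le\FV(f)\le n^4\kappa_nh(f)$.
\end{maincor}

\begin{proof}
We have $\log\rho(f)\le h(f)$, with equality if $n=2$. Moreover $h(f)=h(f^{-1})$ and $\FV(f)=\FV(f^{-1})$. One of $f^{\pm1}$ has at most $n/2$ eigenvalues outside the unit circle, and for that map $h\le(n/2)\log\rho$. Now apply Theorems~\ref{thm:exact} and~\ref{thm:poly}.
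\end{proof}

\subsection*{Sol manifolds}
By work of Lackenby and Purcell \cite{LP}, the triangulation complexity of a Sol torus bundle is comparable to the cyclically reduced word length of its monodromy. For a given trace $t$, this length can be of order $\log|t|$ or of order $|t|$. Integral simplicial volume depends asymptotically on the trace alone, even without passing to covers.

\begin{maincor}\label{cor:sol}
Let $M_A$ be the torus bundle with monodromy $A\in\SL(2,\Z)$. Then
\[
\|M_A\|_\Z=(\kappa_2+o(1))\log|\tr A|\qquad\text{as }|\tr A|\to\infty.
\]
\end{maincor}

\subsection*{Open problems and further questions}
We have not determined $\kappa_2$, which lies between $1.44$ and $2.08$. The upper bound comes from the layered chain for the matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. By Theorem~\ref{thm:exact}, a matching lower bound for any one Anosov map would give it for all of them. Nor have we proved or disproved exact proportionality for all maps in dimension at least three.

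\begin{mainquest}
Is $\kappa_2=1/\log\varphi$? Does $\FV(f)=\kappa_nh(f)$ hold for all $f$ when $n\ge3$?
\end{mainquest}

\subsection*{Plan of the paper}
Section~\ref{sec:prel} fixes notation and defines $\kappa(N)$. Section~\ref{sec:lower} contains the lower bounds. Section~\ref{sec:upper} contains the upper bounds and completes the proofs of the results above.

\section{Preliminaries}\label{sec:prel}

\subsection{Integral filling volume}
All chains have integer coefficients. The \emph{filling norm} $\fn c$ of a boundary $c$ is the least $\ell^1$-norm of a chain with boundary $c$. It is symmetric and subadditive, and continuous maps do not increase it. Two cycles are \emph{within $K$} of each other if their difference is a boundary of filling norm at most $K$.

The filling volume depends only on the homotopy class of the map \cite{BF1}. For any fundamental cycle $z$ of $M$, we have by \cite[Theorem 3 and its proof]{BF2}
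\begin{gather}
\FV(f)=\lim_{k\to\infty}\frac{\fn{f^k_*z-z}}{k},\label{eq:FV}\\
\FV(f)\le\|M_f\|_\Z\le(\dim M+1)\|z\|_1+\fn{f_*z-z}.\label{eq:torus}
\end{gather}
Every orientation-preserving homeomorphism of $T^n$ is homotopic to the linear map $f_A$ of some $A\in\SL(n,\Z)$. We write $\|A\|$ for the largest absolute value of an entry of $A$. By Gelfand's formula, $k^{-1}\log\|A^k\|\to\log\rho(A)$.

\subsection{Parallelogram-like cycles}
A \emph{lattice} is a finitely generated free abelian group $V$. Its torus is $T_V=(V\otimes\R)/V$. For $v_1,\dots,v_k\in V$, let $[v_1|\cdots|v_k]$ be the projection to $T_V$ of the straight simplex with vertices $0,v_1,v_1+v_2,\dots,v_1+\dots+v_k$. Following \cite{BH}, we use the \emph{parallelogram-like cycles}
\[
P(v_1,\dots,v_k)=\sum_{\pi\in\mathfrak S_k}\sgn(\pi)\,[v_{\pi(1)}|\cdots|v_{\pi(k)}].
\]
This cycle is alternating in its entries and natural under linear maps. It represents $v_1\wedge\dots\wedge v_k$ in $H_k(T_V;\Z)=\Lambda^kV$.

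Suppose that $c$ is an integer combination of such cycles for the lattice $\Z^r$, and that its class in $\Lambda^k\Z^r$ vanishes. Then $\fn{\theta_*c}\le\fn c$ for every linear map $\theta\colon\Z^r\to V$. Thus any fixed identity following from multilinearity and antisymmetry can be applied at a cost independent of the vectors substituted in it. We call this a \emph{universal move}.

For instance, replacing $P(u+u',v)$ with $P(u,v)+P(u',v)$ has bounded cost. Replacing $P(mu,v)$ with $P(u,mv)$ has a cost bounded in terms of the integer $m$ only.

\subsection{Matrices and the constant $\kappa$}
Fix $N$ as in Theorem~\ref{thm:exact}, with a fundamental cycle $\zeta$. For a null-homologous $2$-cycle $c$ in $T_V$, put
\[
|c|=\fn{c\times\zeta},
\]
where $\times$ is the shuffle cross product. We call $|c-c'|$ the \emph{cost} of replacing $c$ with $c'$. Linear maps do not increase costs, and
\begin{equation}\label{eq:shuffle}
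|c|\le\binom{\dim N+3}{3}\|\zeta\|_1\fn c.
\end{equation}
When discussing $T^n$ we take $N=T^{n-2}$ and $\zeta=P(e_3,\dots,e_n)$. Then $P(u,v)\times\zeta=P(u,v,e_3,\dots,e_n)$. The letter $C$ denotes constants that may change from line to line. They may depend on $n$, $N$ and $\zeta$, and further dependence is indicated.

Matrices act on the right on rows of vectors: if $X=(x_1,\dots,x_n)\in V^n$, the $j$-th entry of $Xg$ is $\sum_ig_{ij}x_i$. Let $e$ be the row of standard basis vectors. Define
\[
\ell(g)=|P(eg)-P(e)|\quad(g\in\SL(2,\Z)),\qquad
\ell_n(g)=\fn{P(eg)-P(e)}\quad(g\in\SL(n,\Z)).
\]
By naturality, for every row $X$ of the appropriate length,
\begin{equation}\label{eq:push}
|P(Xg)-P(X)|\le\ell(g),\qquad\fn{P(Xg)-P(X)}\le\ell_n(g).
\end{equation}
Hence $\ell$ and $\ell_n$ are subadditive. By \eqref{eq:FV},
\begin{equation}\label{eq:stable}
\FV(f_g\times\id_N)=\lim_k\frac{\ell(g^k)}k,\qquad\FV(f_A)=\lim_k\frac{\ell_n(A^k)}k.
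\end{equation}
A matrix in $\SL(n,\Z)$ is \emph{planar} if it acts on two coordinates by some $g\in\SL(2,\Z)$ and fixes the others. Its length $\ell_n$ equals $\ell(g)$, computed with $N=T^{n-2}$.

\begin{defn}
For $(a,b)\in\Z^2\setminus\{0\}$, define the \emph{swap cost} and the \emph{height} by
\[
\sw(a,b)=|P(ae_1,be_2)-P(be_1,ae_2)|,\qquad\hgt(a,b)=\frac{\max(|a|,|b|)}{\gcd(a,b)},
\]
where the cycles lie in $T^2$. Set
\[
\kappa=\kappa(N)=\liminf_{\hgt(a,b)\to\infty}\frac{\sw(a,b)}{2\log\hgt(a,b)}.
\]
\end{defn}

Theorem~\ref{thm:exact} will show that $\kappa$ does not depend on $\zeta$.

\section{Lower bounds}\label{sec:lower}

The first goal of this section is the following.

\begin{prop}\label{prop:lower}
\begin{enumerate}
\item The constant $\kappa$ is finite, and $\liminf\ell(g)/\log\|g\|\ge\kappa$ as $\|g\|\to\infty$ in $\SL(2,\Z)$.
\item If $n\ge3$ and $A\in\SL(n,\Z)$, then $\FV(f_A)\ge\frac{\kappa_n}{2n}\log\rho(A)$.
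\end{enumerate}
\end{prop}

Both parts rest on polarization.

\begin{lemma}\label{lem:polar}
Let $M\ge1$ be an integer and let $(a,b)\ne(0,0)$. Suppose that, for all $x\in\Z^2$, the cycle $M\cdot P(ax,bx)\times\zeta$ is within $K$ of a cycle independent of $x$. Then $\sw(2Ma,2Mb)\le2K+C_M$.
\end{lemma}

\begin{proof}
Put $x_\pm=2Me_1\pm e_2$. By hypothesis,
\[
|M\cdot P(ax_+,bx_+)-M\cdot P(ax_-,bx_-)|\le2K.
\]
A universal move in the four variables $ae_1,be_1,ae_2,be_2$, depending only on $M$, replaces this difference with
$P(2Mae_1,2Mbe_2)-P(2Mbe_1,2Mae_2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}(1)]
Let $(a,b)$ be a row of $g$ containing an entry of absolute value $\|g\|$. Its entries are coprime, so $\hgt(2a,2b)=\|g\|$. For $X=(x,0)$ or $X=(0,x)$ we have $Xg=(ax,bx)$, and $|P(X)|\le C$. Hence $|P(ax,bx)|\le\ell(g)+C$ by \eqref{eq:push}. Lemma~\ref{lem:polar} gives $\sw(2a,2b)\le2\ell(g)+C$, which proves the inequality. Applying it to the powers of a hyperbolic matrix shows that $\kappa$ is finite.
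\end{proof}

\subsection{Interpolation in higher dimensions}
For $n\ge3$ the same substitution creates terms of degree greater than two in $x$. We cancel them using a number of copies of the filling that is linear in $n$.

\begin{lemma}\label{lem:interp}
Let $n\ge3$ and $r=\lfloor(n-1)/2\rfloor$. There is an integer $M\ge1$, depending only on $n$, with the following property. If the first row of $g\in\SL(n,\Z)$ begins with $(a,b)\ne(0,0)$, then
\[
\sw(2Ma,2Mb)\le8r\,\ell_n(g)+C.
\]
\end{lemma}

\begin{proof}
Let $(a,b,c_3,\dots,c_n)$ be the first row of $g$. For $x\in\Z^2\subset\Z^n$ and $\mu\in\Z$, put
\[
Y_\mu=(0,0,\mu e_3,e_4,\dots,e_n),\qquad X=Y_\mu g^{-1}+(x,0,\dots,0),
\]
and
\[
E(x,\mu)=P(Xg)=P(ax,\,bx,\,\mu e_3+c_3x,\,e_4+c_4x,\dots,e_n+c_nx).
\]
By \eqref{eq:push}, $E(x,\mu)$ is within $\ell_n(g)$ of $P(X)$. Only the first entry of $X$ involves $x$. So, after a universal move, $E(x,\mu)+E(-x,\mu)$ is within $2\ell_n(g)+C$ of $2P(Y_\mu g^{-1})$.

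Since Vandermonde matrices are invertible, there are integers $\mu_1,\dots,\mu_r$ with
\[
M:=2\sum_{\lambda=1}^r\mu_\lambda\lambda^2>0,\qquad\sum_{\lambda=1}^r\mu_\lambda\lambda^{2i}=0\quad(2\le i\le r).
\]
By the previous paragraph,
\[
\Phi(x)=\sum_{\lambda=1}^r\sum_\pm\bigl(E(\pm\lambda x,\mu_\lambda)-E(\pm\lambda x,0)\bigr)
\]
is within $4r\ell_n(g)+C$ of a cycle independent of $x$.

Expand $\Phi(x)$ multilinearly in the variables $ax,bx,c_3x,\dots,c_nx,e_3,\dots,e_n$. This is a universal move depending only on $n$. The terms with third entry $c_3x$ cancel. The others are indexed by the set $J\subset\{4,\dots,n\}$ of positions $j$ in which $c_jx$ is chosen, and have coefficient
\[
\sum_{\lambda=1}^r\sum_\pm\mu_\lambda(\pm\lambda)^{|J|+2}.
\]
As $|J|+2\le n-1$, this coefficient is $M$ for $J=\emptyset$ and zero otherwise. So $\Phi(x)$ is within $C$ of $M\cdot P(ax,bx)\times\zeta$, and Lemma~\ref{lem:polar} applies.
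\end{proof}

To use this lemma we need $a$ and $b$ to have a small common factor.

\begin{lemma}\label{lem:gcd}
Let $D>n\ge3$ be integers. For every $g\in\SL(n,\Z)$ there is $g'\in\SL(n,\Z)$ with $\ell_n(g')\le\ell_n(g)+C_D$ whose first row begins with a pair of height at least $\|g\|^{1-n/D}/C_D$.
\end{lemma}

\begin{proof}
After multiplying by signed permutation matrices, the first row of $g$ is $(a,r_2,\dots,r_n)$ with $|a|=\|g\|$. For $1\le t\le D$, a column operation depending only on $t$ replaces $r_2$ with
\[
b_t=r_2+tr_3+\dots+t^{n-2}r_n.
\]
Let $\Delta=\prod_{1\le s<t\le D}(t-s)$. By Cramer's rule, each $\Delta r_j$ is an integer combination of any $n-1$ of the $b_t$. The row is primitive, so for each prime $p$ at most $n-2$ indices $t$ satisfy $v_p(\gcd(a,b_t))>v_p(\Delta)$. Therefore $\prod_t\gcd(a,b_t)$ divides $\Delta^Da^{n-2}$, and some $t$ satisfies $\gcd(a,b_t)\le\Delta|a|^{n/D}$.
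\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}(2)]
We may assume $\rho(A)>1$. Apply Lemma~\ref{lem:gcd} to $A^k$, and Lemma~\ref{lem:interp} to the resulting matrix. The heights tend to infinity with $k$, so
\[
\kappa_n\le\lim_{k\to\infty}\frac{8r\,\ell_n(A^k)+C_D}{2(1-n/D)\log\|A^k\|-C_D}
=\frac{4r\FV(f_A)}{(1-n/D)\log\rho(A)}.
\]
Let $D\to\infty$ and note that $4r\le2n$.
\end{proof}

\subsection{Torsion in homology}
The next lemma is a variant of a theorem of Sauer \cite[Theorem 3.2]{Sau}, with no dependence on the dimension. The determinant estimate in its proof is a case of Schinzel's inequality \cite{Sch}.

\begin{lemma}\label{lem:torsion}
Let $X$ be an oriented closed connected manifold, let $j\ge1$, and put $q_j=\lceil j/2\rceil+1$. Then $|\tors H_j(X;\Z)|\le q_j^{\|X\|_\Z}$.
\end{lemma}

\begin{proof}
Let $z=\sum a_\sigma\sigma$ be a fundamental cycle of minimal norm. The image of the cap product with $z$ is a subcomplex $I_*\subset C_*(X)$. By Poincar\'e duality, $H_j(X)$ is a direct summand of $H_j(I_*)$, which embeds in $C_j(X)/\partial I_{j+1}$.

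Group the simplices of $z$ according to their back face $\tau$ of dimension $\dim X-j-1$. Let $c_\tau$ be the sum of the front $(j+1)$-faces in the group of $\tau$, with their coefficients $a_\sigma$. The chains $c_\tau$ span $I_{j+1}$, and $\sum_\tau\|c_\tau\|_1\le\|z\|_1$.

The order of the torsion of $C_j(X)/\partial I_{j+1}$ is at most the absolute value of any nonzero minor of maximal size of the matrix with columns $\partial c_\tau$. Each column is a sum of at most $q_j\|c_\tau\|_1$ vectors of the form $\pm s$ or $s-s'$, where $s,s'$ are simplices. Matrices with columns of this form are totally unimodular. By multilinearity, every minor has absolute value at most
\[
\prod_{c_\tau\ne0}q_j\|c_\tau\|_1\le\prod_\tau q_j^{\|c_\tau\|_1}\le q_j^{\|z\|_1}.\qedhere
\]
\end{proof}

Let $g\in\SL(2,\Z)$ be hyperbolic. The mapping torus of $f_g^k\times\id_N$ is $M_{g^k}\times N$, and $|\tors H_1(M_{g^k};\Z)|=|2-\tr g^k|$. By the K\"unneth formula, the torsion in $H_j(M_{g^k}\times N;\Z)$ has order at least $|2-\tr g^k|^{b_{j-1}(N)}$. Lemma~\ref{lem:torsion} gives
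\begin{equation}\label{eq:betti}
\FV(f_g\times\id_N)\ge\frac{b_{j-1}(N)}{\log q_j}\log\rho(g)\qquad(j\ge1).
\end{equation}

\section{Upper bounds}\label{sec:upper}

The main step is the converse of Proposition~\ref{prop:lower}(1), with the same constant.

\begin{prop}\label{prop:upper}
For every $\varepsilon>0$ and every $g\in\SL(2,\Z)$,
\[
\ell(g)\le(\kappa+\varepsilon)\log\|g\|+C_\varepsilon.
\]
\end{prop}

Higher dimensions are reduced to this case by a factorization.

\begin{lemma}\label{lem:factor}
Every $A\in\SL(n,\Z)$ is a product of at most $C$ planar matrices $g_i$ satisfying $\sum_i\log\|g_i\|\le n^4\log\|A\|+C$.
\end{lemma}

\begin{proof}[Proofs of the main results, assuming Proposition~\ref{prop:upper} and Lemma~\ref{lem:factor}]
By Propositions~\ref{prop:lower}(1) and~\ref{prop:upper},
\[
\ell(g)=(\kappa+o(1))\log\|g\|\qquad\text{as }\|g\|\to\infty.
\]
Together with \eqref{eq:stable}, this gives $\FV(f_g\times\id_N)=\kappa\log\rho(g)$; when $\rho(g)=1$ the upper bound suffices. Taking $j=1$ in \eqref{eq:betti} shows that $\kappa\ge1/\log2$. This proves Theorem~\ref{thm:exact}.

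Proposition~\ref{prop:upper} and Lemma~\ref{lem:factor} give $\ell_n(A^k)\le n^4(\kappa_n+\varepsilon)\log\|A^k\|+C_\varepsilon$. This yields the upper bound of Theorem~\ref{thm:poly}. The lower bound is Proposition~\ref{prop:lower}(2) for $n\ge3$, and follows from Theorem~\ref{thm:exact} for $n=2$.

The lower bound of Theorem~\ref{thm:size} is \eqref{eq:betti} with $N=T^{n-2}$ and $j=\lfloor n/2\rfloor$, since $q_j\le n$. For the upper bound, observe that
\[
\partial[v|u|v]=P(u,v)-P(u+v,v).
\]
The matrix $g=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ is a product of two such elementary operations, so $\fn{P(eg)-P(e)}\le2$. As $\rho(g)=\varphi^2$, inequality \eqref{eq:shuffle} gives $\kappa_n\log\varphi\le\binom{n+1}3(n-2)!=(n+1)!/6$.

Finally, let $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $|\tr A|>2$. The form $cx^2+(d-a)xy-by^2$ has discriminant $(\tr A)^2-4$. Its Gauss reduction has coefficients smaller than $|\tr A|$ in absolute value. So $A$ is conjugate in $\SL(2,\Z)$ to a matrix $A'$ with $\|A'\|\le|\tr A|$. By \eqref{eq:torus},
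\[
\kappa_2\log\rho(A)\le\|M_A\|_\Z\le6+\ell(A')\le(\kappa_2+\varepsilon)\log|\tr A|+C_\varepsilon.
\]
Since $\rho(A)>|\tr A|-1$, Corollary~\ref{cor:sol} follows.
\end{proof}

We now prove the two outstanding statements. In Section~\ref{sec:move} we move several integers of size $R$ across a parallelogram at a total cost of about $2\kappa\log R$. In Section~\ref{sec:forms} we encode a matrix $g$ by a quadratic form, so that only integers of total logarithmic size about $\frac12\log\|g\|$ have to be moved.

\subsection{Moving integers across parallelogram-like cycles}\label{sec:move}

\begin{lemma}\label{lem:move}
Let $s\ge1$ and $\varepsilon>0$. For every lattice $V$, all $x,y_1,\dots,y_s\in V$, every $R\ge1$ and all integers $m_j$ with $|m_j|\le R$,
\[
\Bigl|\sum_{j=1}^sP(m_jx,y_j)-P\Bigl(x,\sum_{j=1}^sm_jy_j\Bigr)\Bigr|\le(2\kappa+\varepsilon)\log R+C_{s,\varepsilon}.
\]
\end{lemma}

\begin{proof}
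Fix a pair $(a,b)=\delta(p,q)$ of height $H\ge2$, with $\delta=\gcd(a,b)$. Exchanging $a$ and $b$ if needed, we have $|q|<|p|=H$. By naturality,
\begin{equation}\label{eq:swap}
|P(px',qy')-P(qx',py')|\le\sw(a,b)\qquad(x',y'\in\delta V).
\end{equation}
Put $L=\lfloor\log R/\log H\rfloor+1$. We will bound the cycle in the statement by
\begin{equation}\label{eq:total}
L\bigl(\sw(a,b)+C_s\bigr)+C_{s,a,b}.
\end{equation}
The constant $C_s$ will not depend on $(a,b)$. This suffices, because the definition of $\kappa$ provides a pair with $(\sw(a,b)+C_s)/\log H\le2\kappa+\varepsilon$.

\emph{Step 1: divisibility.}
Write $m_j=\delta^2m_j'+r_j$ with $|r_j|<\delta^2$ and $|m_j'|\le R$. A universal move in the variables $x,y_j,m_j'x,m_j'y_j$ replaces our cycle with the analogous cycle for $\delta x$, $\delta y_j$ and $m_j'$. There are finitely many choices for the $r_j$, so this costs $C_{s,a,b}$. We may therefore assume $x,y_j\in\delta V$. Setting $m_0=1$ and $y_0=-\sum_{j\ge1}m_jy_j$, it remains to bound
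\[
Z=\sum_{j=0}^sP(m_jx,y_j),\qquad\text{where }\sum_{j=0}^sm_jy_j=0.
\]

\emph{Step 2: digits.}
Let $n_i=p^{L-i}q^i$ for $0\le i\le L$. Every integer $m$ with $|m|\le H^L$ can be written as $\sum_it_in_i$ with integers $|t_i|\le H^2$. Indeed, $q$ is invertible modulo $p$. So we can choose $t_L,\dots,t_1\in\{0,\dots,H-1\}$ in turn so that $m-\sum_{i\ge1}t_in_i$ is a multiple $t_0p^L$ of $p^L$. Then
\[
|t_0|\le1+(H-1)\sum_{i\ge1}(|q|/H)^i\le1+(H-1)^2\le H^2.
\]
Write $m_j=\sum_it_{ij}n_i$ in this way.

\emph{Step 3: grouping equal digits.}
For $|t|\le H^2$, let $m_{j,t}$ be the sum of those $n_i$ with $t_{ij}=t$. Then $m_j=\sum_tt\,m_{j,t}$. A universal move in the variables $m_{j,t}x$ and $y_j$, depending only on $H$, replaces $P(m_jx,y_j)$ with
\[
\sum_tP(m_{j,t}x,ty_j).
\]
Now expand the first entries into their summands $n_ix$, and then collect the terms with the same index $i$. For each $j$, each index $i$ occurs exactly once. So this takes at most $C_sL+C_{s,H}$ additivity moves, each of bounded cost. We have replaced $Z$ with
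\[
\sum_{i=0}^LP(n_ix,w_i),\qquad w_i=\sum_jt_{ij}y_j\in\delta V,\qquad\sum_in_iw_i=0.
\]

\emph{Step 4: swapping.}
There are $Y_0,\dots,Y_{L-1}\in\delta V$ such that $w_i=qY_i-pY_{i-1}$ for all $i$, where $Y_{-1}=Y_L=0$. To see this, reduce $\sum n_iw_i=0$ modulo $p\delta V$ to get $w_L=-pY_{L-1}$. Then replace $w_{L-1}$ with $w_{L-1}-qY_{L-1}$, divide the relation by $p$, and use induction on $L$.

Put $\xi_i=p^{L-1-i}q^ix\in\delta V$, so that $n_ix=p\xi_i$ and $n_{i+1}x=q\xi_i$. At cost $CL$, our cycle becomes
\[
\sum_{i=0}^{L-1}\bigl(P(p\xi_i,qY_i)-P(q\xi_i,pY_i)\bigr).
\]
By \eqref{eq:swap}, each summand costs at most $\sw(a,b)$. This proves \eqref{eq:total}.
\end{proof}

For columns of vectors $u,v\in V^s$, write $\langle u,v\rangle=\sum_jP(u_j,v_j)$. Let $\Gamma$ be an integer $s\times4$ matrix whose $i$-th column has entries of absolute value at most $R_i$, where $R_i\ge1$. Applying Lemma~\ref{lem:move} once to each column gives
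\begin{equation}\label{eq:adjoint}
|\langle\Gamma z,w\rangle-\langle z,\Gamma^tw\rangle|\le(2\kappa+\varepsilon)\sum_{i=1}^4\log R_i+C_{s,\varepsilon}
\qquad(z\in V^4,\ w\in V^s).
\end{equation}

\subsection{Quadratic forms}\label{sec:forms}
We first put the matrix in a convenient position.

\begin{lemma}\label{lem:normal}
There is a finite set $F\subset\SL(2,\Z)$ with the following property. For every $g\in\SL(2,\Z)$ there are $g_1,g_2\in F$ such that the lower left entry $c$ of $g_1gg_2$ satisfies $c\ge\|g\|$ and $c\equiv1\pmod4$.
\end{lemma}

\begin{proof}
Let $s,t$ be the entries of a column of $g$, ordered so that $|s|=\|g\|$. If $s$ is odd, take $\eta=1$ and choose $\xi\in\sgn(s)\{2,3,4,5\}$ with $\xi s+\eta t\equiv1\pmod4$. If $s$ is even, then $t$ is odd; take $\xi=2\sgn(s)$ and choose $\eta=\pm1$ so that the same congruence holds. In both cases $\xi s+\eta t\ge|s|$. Choose $g_2$ to select this column, and $g_1$ with second row $(\xi,\eta)$ or $(\eta,\xi)$ as appropriate.
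\end{proof}

This changes $\ell(g)$ and $\log\|g\|$ by bounded amounts. So, for an absolute integer constant $C_0\ge1$, it suffices to prove Proposition~\ref{prop:upper} for
\[
g=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad c>0,\qquad c\equiv1\pmod4,\qquad\|g\|\le C_0c.
\]
Let $V=\Z^2$, $(u,v)=(e_1,e_2)$ and $(u',v')=(u,v)g=(au+cv,\,bu+dv)$. Put $k=2C_0+1$ and
\[
S=\frac1c\begin{pmatrix}a&-1\\-1&d\end{pmatrix}+kI,\qquad
y=\begin{pmatrix}u\\u'\end{pmatrix},\qquad
y^*=Sy=\begin{pmatrix}-v\\v'\end{pmatrix}+ky\in V^2.
\]
The eigenvalues of $S$ lie between $1$ and $4C_0+1$. A universal move replaces $\langle y,y^*\rangle$ with $P(u',v')-P(u,v)$, so
\begin{equation}\label{eq:generating}
\ell(g)\le|\langle y,y^*\rangle|+C.
\end{equation}

\begin{lemma}\label{lem:form}
There are a positive definite symmetric integer $4\times4$ matrix $Q=(q_{ij})$, an integer $2\times4$ matrix $\Pi$ and a column $z\in V^4$ such that
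\[
\prod_{i=1}^4q_{ii}\le Cc,\qquad|\Pi_{li}|\le\sqrt{q_{ii}},\qquad\Pi z=y,\qquad Qz=\Pi^ty^*.
\]
\end{lemma}

\begin{proof}
We start as in Dirichlet's proof of the three-square theorem. Choose an odd prime $\gamma\equiv-a\pmod c$ whose class modulo $4$ makes $\left(\frac{-1}\gamma\right)$ equal to the Jacobi symbol $\left(\frac{-a}c\right)$. Since $c\equiv1\pmod4$, reciprocity gives
\[
\left(\frac{-c}\gamma\right)=\left(\frac{-1}\gamma\right)\left(\frac\gamma c\right)=1.
\]
Hence there are integers $\alpha,\beta$ with $\alpha\gamma-\beta^2=c$. No bound on their size is needed. Put
\[
Q_0=\begin{pmatrix}\alpha&\beta\\\beta&\gamma\end{pmatrix},\qquad
U=\begin{pmatrix}1&-d\\0&0\end{pmatrix},\qquad
G=S+U^tQ_0^{-1}U.
\]
The matrix $Q_0$ is positive definite, and
\[
G=kI+\frac1c\begin{pmatrix}a+\gamma&-1-\gamma d\\-1-\gamma d&d+\gamma d^2\end{pmatrix}
\]
is integral because $\gamma\equiv-a$ and $ad\equiv1$ modulo $c$. Define
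\[
Q=\begin{pmatrix}G&U^t\\U&Q_0\end{pmatrix},\qquad
\Pi=\begin{pmatrix}I&0\end{pmatrix},\qquad
z=\begin{pmatrix}y\\-Q_0^{-1}Uy\end{pmatrix}.
\]
Since $u-du'=-cv'$, the last two entries of $z$ are $\gamma v'$ and $-\beta v'$. Thus $z\in V^4$, $\Pi z=y$ and $Qz=\Pi^ty^*$.

The Schur complement of $Q_0$ in $Q$ is $S$. Therefore $Q$ is positive definite, $\det Q=c\det S\le Cc$, and
\[
\xi^tQ\xi\ge(\Pi\xi)^tS(\Pi\xi)\ge\|\Pi\xi\|_2^2\qquad(\xi\in\R^4).
\]
These properties survive the replacement of $(Q,\Pi,z)$ with $(B^tQB,\Pi B,B^{-1}z)$ for $B\in\mathrm{GL}(4,\Z)$. By Hermite's reduction theorem \cite{Cas}, we can choose $B$ so that the product of the diagonal entries is at most $(4/3)^6\det Q$. Taking $\xi=e_i$ in the last inequality then bounds the entries of $\Pi$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}
Take $Q,\Pi,z$ from Lemma~\ref{lem:form} and set $R_i=\lceil\sqrt{q_{ii}}\,\rceil$. Then
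\[
\sum_i\log R_i\le\tfrac12\log c+C,\qquad|q_{ij}|\le R_iR_j.
\]
For $i<j$, write $q_{ij}=R_im+r$ with $|m|\le R_j$ and $0\le r<R_i$. For $i=j$, do the same with $\lfloor q_{ii}/2\rfloor$ in place of $q_{ij}$.

Form two $20\times4$ matrices $\Gamma_1,\Gamma_2$ as follows. For each of the ten pairs $i\le j$, give $\Gamma_1$ the rows $R_ie_i^t$ and $re_i^t$, and give $\Gamma_2$ the corresponding rows $me_j^t$ and $e_j^t$. The entries in the $i$-th column of either matrix are bounded by $R_i$, and
\[
Q=\Gamma_1^t\Gamma_2+\Gamma_2^t\Gamma_1+\Delta,
\]
where $\Delta$ is diagonal with entries in $\{0,1\}$. We apply \eqref{eq:adjoint} to
\[
\Gamma=\begin{pmatrix}\Pi\\\Gamma_1\\\Gamma_2\end{pmatrix},\qquad
w=\begin{pmatrix}y^*\\-\Gamma_2z\\-\Gamma_1z\end{pmatrix}.
\]
On the one hand, $\Gamma^tw=\Pi^ty^*-(Q-\Delta)z=\Delta z$, so $|\langle z,\Gamma^tw\rangle|\le C$. On the other hand,
\[
\langle\Gamma z,w\rangle=\langle y,y^*\rangle+\langle\Gamma_1z,-\Gamma_2z\rangle+\langle\Gamma_2z,-\Gamma_1z\rangle.
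\]
The last two terms cancel by a universal move in the entries of $\Gamma_1z$ and $\Gamma_2z$. Hence \eqref{eq:adjoint} and \eqref{eq:generating} give
\[
\ell(g)\le(2\kappa+\varepsilon)\cdot\tfrac12\log c+C_\varepsilon\le(\kappa+\varepsilon)\log\|g\|+C_\varepsilon.\qed
\]

\subsection{Proof of Lemma~\ref{lem:factor}}
We use the Hermite normal form to control the growth of entries, an idea familiar from \cite{KB}. The proof is by induction on $n$, the case $n=2$ being trivial. Let $n\ge3$ and $R=\|A\|$.

After multiplying by a signed permutation matrix, we may assume that the upper left block $A_0$ of size $n-1$ is nonsingular. Write $A_0=TA'$, where $A'\in\SL(n-1,\Z)$ and $T=(t_{ij})$ is an upper triangular integer matrix with $|t_{ij}|\le|t_{ii}|$. Then $\|T^{-1}\|\le C$, so $\|A'\|\le CR$.

The matrix $B=A(A'\oplus1)^{-1}$ has upper left block $T$, and its last column is that of $A$. Moreover,
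\[
\|B\|\le CR^{n-1},\qquad\prod_j|t_{jj}|=|\det A_0|\le CR^{n-1}.
\]

For $j=1,\dots,n-1$, we make the $j$-th column upper unitriangular by an operation on rows $j$ and $n$. Before step $j$, the only possibly nonzero entries of this column in rows $j,\dots,n$ are $t_{jj}$ and the last entry $r$. They are coprime, since the matrix is unimodular and its first $j-1$ columns are already unitriangular. We apply
\[
\begin{pmatrix}s&t\\-r&t_{jj}\end{pmatrix},\qquad st_{jj}+tr=1,\qquad|t|\le|t_{jj}|,\qquad|s|\le|r|+1.
\]

Suppose that before this step the first $n-1$ entries of the last row are bounded by $\Theta\ge1$, and its last entry by $R\Theta$. The corresponding bounds for row $j$ are $|t_{jj}|$ and $R$. So both new rows satisfy the bounds of the last row with $\Theta$ replaced by $3|t_{jj}|\Theta$. Initially we may take $\Theta=CR^{n-1}$. Hence all $n-1$ operations, and the resulting upper unitriangular matrix, have entries bounded by $CR^{2n}$.

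A unitriangular matrix is a product of $\binom n2$ elementary matrices whose off-diagonal entries are its own entries. Thus $B$ is a product of $(n-1)(n+2)/2$ planar matrices of norm at most $CR^{2n}$. Applying the inductive hypothesis to $A'$, we obtain a factorization of $A$ with
\[
\sum_i\log\|g_i\|\le\bigl((n-1)^4+n(n-1)(n+2)\bigr)\log R+C\le n^4\log R+C.\qed
\]

\begin{thebibliography}{BF23}

\bibitem[BF22]{BF1} F.~Bertolotti and R.~Frigerio, \emph{Length functions on mapping class groups and simplicial volumes of mapping tori}, arXiv:2205.10846.

\bibitem[BF23]{BF2} F.~Bertolotti and R.~Frigerio, \emph{Integral filling volume, complexity and integral simplicial volume of $3$-dimensional mapping tori}, arXiv:2303.07730.

\bibitem[BH25]{BH} F.~Bertolotti and E.~Had\v{z}iosmanovi\'c, \emph{On the integral simplicial volume of cyclic covers of mapping tori}, arXiv:2510.11651.

\bibitem[Bra39]{Bra} A.~Brauer, \emph{On addition chains}, Bull. Amer. Math. Soc. \textbf{45} (1939), 736--739.

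\bibitem[Cas78]{Cas} J.~W.~S. Cassels, \emph{Rational quadratic forms}, Academic Press, 1978.

\bibitem[KB79]{KB} R.~Kannan and A.~Bachem, \emph{Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix}, SIAM J. Comput. \textbf{8} (1979), 499--507.

\bibitem[Koc05]{Koc} V.~V. Kochergin, \emph{On the complexity of the computation of a pair of monomials in two variables}, Diskret. Mat. \textbf{17} (2005), no.~4, 116--142.

\bibitem[LP24]{LP} M.~Lackenby and J.~S. Purcell, \emph{The triangulation complexity of elliptic and sol $3$-manifolds}, Math. Ann. \textbf{390} (2024).

\bibitem[Sau16]{Sau} R.~Sauer, \emph{Volume and homology growth of aspherical manifolds}, Geom. Topol. \textbf{20} (2016), 1035--1059.

\bibitem[Sch78]{Sch} A.~Schinzel, \emph{An inequality for determinants with real entries}, Colloq. Math. \textbf{38} (1978), 319--321.

\bibitem[Yao76]{Yao} A.~C.-C. Yao, \emph{On the evaluation of powers}, SIAM J. Comput. \textbf{5} (1976), 100--103.

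\end{thebibliography}

\end{document}
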